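\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\A}{\mathscr{A}}
\newcommand{\Au}{\breve{\mathscr{A}}}
\newcommand{\Ku}{\breve{K}}
\newcommand{\kb}{\bar{k}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\Ga}{\mathbf{G}_a}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\e}{\varepsilon}

\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
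\newtheorem*{prop}{Proposition}
\swapnumbers
\newtheorem{stmt}{}[subsection]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $\A$ be a Henselian discrete valuation ring with perfect residue field $k$ of characteristic $p>0$, and let $\PP$ be a parahoric group scheme over $\A$ with reductive generic fiber $G$. Tits stated that the special fiber $\PP_{/k}$ has a Levi factor. McNinch proved this when $G$ splits over an unramified extension, and proved it over $\kb$ when $G$ splits over a tame extension.

We settle the question for every $G$. The statement is false in general: it fails for a special unitary group in three variables over $\Q_2$. We give a necessary and sufficient condition for a Levi factor to exist over $k$, in terms of a root system and the different of an extension of degree $2$ or $3$. The condition always holds when $p\ge5$. We also parametrize the geometric conjugacy classes of Levi factors, and give conditions under which all Levi factors are conjugate over $k$.
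\end{abstract}

\title[Levi factors and wild ramification]{Levi factors of parahoric special fibers and wild ramification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Linear groups}
Let $H$ be a connected linear algebraic group over a perfect field $k$, with unipotent radical $R$. A \emph{Levi factor} of $H$ is a closed $k$-subgroup which maps isomorphically onto $H/R$. In positive characteristic there may be none, and there may be several geometric conjugacy classes; see \cite{Hu}, \cite[A.6]{CGP} and \cite[\S3]{Mc10}. Passing from a Levi factor over an algebraic closure to one over $k$ is a further problem, for which see \cite{HHM}.

Our starting point is a description, over an algebraically closed field, of all Levi factors containing a given maximal torus (Proposition \ref{all-levis}). They correspond to the liftings of the simple root subgroups of $H/R$ which satisfy certain commutation rules. This combines a theorem of Steinberg with a form of McNinch's criterion that it suffices to lift a Borel subgroup.

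\subsection{Parahoric group schemes}\label{intro-parahoric}
Let $\A$ be a Henselian discrete valuation ring with fraction field $K$, uniformizer $\varpi$, and perfect residue field $k$ of characteristic $p>0$. Let $G$ be a connected reductive $K$-group. A point $x$ of its building determines a parahoric group scheme $\PP$, which is smooth and affine over $\A$ with connected fibers.

Tits asserted without proof in \cite[\S3.5]{Ti} that $\PP_{/k}$ has a Levi factor. For $G$ split over an unramified extension, McNinch proved that Levi factors exist and are geometrically conjugate \cite[Theorem A]{Mc10}. He later lifted one of them to a reductive subgroup scheme of $\PP$ \cite{Mc20}. Following a suggestion of Prasad, he also showed that the \emph{geometric} special fiber has a Levi factor when $G$ splits over a tame extension \cite{Mc14}. To our knowledge, the wildly ramified case has remained open, as has existence over $k$ for general tame $G$.

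To state the answer, let $\Ku$ be the maximal unramified extension of $K$, with valuation ring $\Au$ and residue field $\kb$. The group $G_{/\Ku}$ is quasi-split. Write the simply connected cover of its derived group as $\prod_i R_{F_i/\Ku}G_i$, with each $G_i$ absolutely almost simple over a finite separable extension $F_i$ of $\Ku$. Let $L_i$ be the splitting field of $G_i$, except in type ${}^6D_4$, where $L_i$ is a cubic extension of $F_i$ inside the splitting field. Thus
\[ r_i=[L_i:F_i]\in\{1,2,3\}. \]

Choose an apartment over $\Ku$ containing $x$, and let $\Phi=\bigsqcup_i\Phi_i$ be the corresponding relative root system. The gradients of the affine roots vanishing at $x$ form a reduced root system $\Phi_x\subset\Phi$. We call $\Phi_x\cap\Phi_i$ \emph{closed} if every root of $\Phi$ which is a sum of two of its elements, possibly equal, again belongs to it.

\begin{theoreml}\label{thmA}
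The following are equivalent:
\begin{enumerate}[(i)]
\item $\PP_{/k}$ has a Levi factor.
\item $\PP_{/\kb}$ has a Levi factor.
\item For every $i$ such that $r_i=p$ and $\Phi_x\cap\Phi_i$ is not closed,
\[ \Tr_{L_i/F_i}(\mm_{L_i})\subset\varpi\,\mm_{F_i}. \]
\end{enumerate}
\end{theoreml}

The inclusion in (iii) says that the exponent of the different of $L_i/F_i$ is at least $p[F_i:\Ku]+p-1$. Condition (iii) is vacuous if $p\ge5$, however wildly $G$ is ramified. It is also vacuous if $G$ splits over a tame extension, so the result of \cite{Mc14} holds over $k$. For $p=2$ and $p=3$ the condition can fail, and so \emph{the assertion of Tits is false in general}. The smallest counterexample is $\SU_3$ for the extension $\Q_2(\sqrt{-1})/\Q_2$. It is checked directly in \S\ref{ex-su3}, and \S\ref{ex-list} describes all the absolutely almost simple counterexamples.

Next we describe all the Levi factors. Let $S_0$ be a maximal torus of $\PP_{/\kb}$, and write its centralizer as $S_0\times C$ with $C$ unipotent. In \S\ref{group-D} we write down a connected commutative unipotent group $D$ and a homomorphism $\rho:C\to D$.

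\begin{theoreml}\label{thmB}
Suppose that the conditions of Theorem \ref{thmA} hold.
\begin{enumerate}[(i)]
\item The Levi factors of $\PP_{/\kb}$ containing $S_0$ form a principal homogeneous space under $D$. There is only one if and only if every $a\in\Phi_x$ has a one-dimensional root space in $\Lie(G_{/\Ku})$.
\item The conjugacy classes of Levi factors of $\PP_{/\kb}$ form a principal homogeneous space under $D/\rho(C)$.
\end{enumerate}
\end{theoreml}

\begin{theoreml}\label{thmC}
Suppose either that $G$ splits over $\Ku$, or that $p$ is very good for $G$ and $r_i\ne p$ for all $i$. Then $\PP_{/k}$ has a Levi factor, and any two Levi factors are conjugate by a $k$-point of the unipotent radical.
\end{theoreml}

The second hypothesis holds whenever $p$ does not divide the order of the absolute Weyl group. It places no restriction on the fields $F_i$ or on the central torus of $G$. Our results concern special fibers only; we do not study the liftings to $\A$ considered in \cite{Mc20}.

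\subsection{Terminology}
Linear algebraic groups and their closed subgroups are smooth. Over $\kb$ we identify them with their groups of points. We write $\Gamma=\Gal(\kb/k)=\Gal(\Ku/K)$. A finite separable extension $L$ of $\Ku$ is totally ramified. Its valuation ring, maximal ideal and normalized valuation are $\OO_L$, $\mm_L$ and $\omega_L$, and $\omega$ is the valuation with $\omega(\varpi)=1$. We put
\[ D_L=(\OO_L/\varpi)^\times/\kb^\times=(1+\mm_L)/(1+\varpi\OO_L). \]
This is a connected commutative unipotent $\kb$-group of dimension $[L:\Ku]-1$.

A root $a$ is \emph{multipliable} if $2a$ is a root. The prime $p$ is \emph{very good} for $G$ if it is good for the absolute root system and does not divide $n+1$ for any component of type $A_n$.

\section{Some preliminaries}

\subsection{Galois fixed points}

\begin{stmt}\label{fixed-point}
Let $B$ be a discrete $\Gamma$-module having a finite filtration whose quotients are $\kb$-vector spaces with semilinear action. Let $Z$ be a non-empty discrete $\Gamma$-set on which $B$ acts transitively, compatibly with $\Gamma$. Then $\Gamma$ fixes a point of $Z$. This applies in particular if $B$ is the group of $\kb$-points of a connected commutative unipotent $k$-group.
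\end{stmt}

\begin{proof}
The additive form of Hilbert's Theorem 90 gives $H^1(\Gamma,B)=0$. The points of $Z$ have a common stabilizer $B_0$, which is a submodule of $p$-power exponent. Since $k$ has $p$-cohomological dimension at most $1$ \cite[II.2.2]{SeG}, we have $H^2(\Gamma,B_0)=0$. Hence $H^1(\Gamma,B/B_0)=0$, and the $B/B_0$-torsor $Z$ is trivial. The last assertion holds because connected unipotent groups over a perfect field are split.
\end{proof}

\subsection{Traces}\label{traces}
Let $F/\Ku$ be separable of degree $e$, and let $L/F$ be separable of degree $r\in\{2,3\}$, with different $\mm_L^d$ and trace $\Tr$. By \cite[III.3]{SeL},
\begin{equation}\label{trace-formula}
\Tr(\mm_L^n)=\mm_F^{\lfloor (n+d)/r\rfloor}\qquad(n\in\mathbf Z).
\end{equation}
So the following condition has two equivalent forms:
\begin{itemize}
\item[\textbf{(T)}] $\Tr(\mm_L)\subset\varpi\mm_F$; equivalently, $d\ge re+r-1$.
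\end{itemize}

\begin{stmt}\label{Theta}
Let $\Theta$ be the set of uniformizers $\theta$ of $L$ with $\Tr(\theta)\in\varpi\mm_F$ and $\Tr(\theta^{-1})\in\varpi\OO_F$.
\begin{enumerate}[(a)]
\item If $r=p$, then $\Theta$ contains every uniformizer when \textbf{(T)} holds, and is empty otherwise.
\item If $r\ne p$, then $\Theta$ is a single coset of $\OO_F^\times(1+\varpi\OO_L)$.
\end{enumerate}
\end{stmt}

\begin{proof}
(a) If \textbf{(T)} holds then $d-1\ge re$, so \eqref{trace-formula} gives $\Tr(\mm_L^{-1})\subset\varpi\OO_F$. Thus every uniformizer is in $\Theta$.

Conversely, let $\theta\in\Theta$ have minimal polynomial $f$. Up to sign, each coefficient of $f$ other than the first and the last is $\Tr(\theta)$ or $N_{L/F}(\theta)\Tr(\theta^{-1})$, so lies in $\varpi\mm_F$. Also $r=p\in\varpi\OO_F$. Hence $f'(\theta)\in\varpi\mm_L^{r-1}$. Since $f'(\theta)$ generates the different, \textbf{(T)} holds.

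(b) We have $\Tr(\mm_L)\subset\mm_F$ and $\Tr(\mm_L^{-1})\subset\OO_F$, so $\Theta$ is stable under $\OO_F^\times(1+\varpi\OO_L)$. As $L/F$ is tame, there is a uniformizer $\theta_0$ with $\theta_0^r\in F$, and $\theta_0\in\Theta$. Write any $\theta\in\Theta$ as $\theta_0(y_0+\dots+y_{r-1}\theta_0^{r-1})$ with $y_j\in\OO_F$. Then $\Tr(\theta)=ry_{r-1}\theta_0^r$, so $y_{r-1}\in\varpi\OO_F$. This settles $r=2$. For $r=3$ we may now assume that $\theta=\theta_0(1+y\theta_0)$ with $y\in\OO_F$. Then $\Tr(\theta^{-1})=-3y/(1+y^3\theta_0^3)$, so $y\in\varpi\OO_F$.
\end{proof}

Now let $r=2$. Write $y\mapsto\bar y$ for the conjugation, and let $L^0=\ker\Tr$. By \eqref{trace-formula} we may fix $\lambda\in L$ with $\Tr(\lambda)=1$ and $\omega_L(\lambda)=1-d$. The $F$-line $L^0$ contains $\theta-\bar\theta$ for each uniformizer $\theta$, so its non-zero elements have valuation congruent to $d$ modulo $2$. Put
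\[ \ee=\{w\in L^0\mid\omega_L(w)\ge1-d\}. \]
This is a free $\OO_F$-module of rank one, and it contains $\bar\lambda-\lambda$.

\begin{stmt}\label{lambda}
If $r=p=2$, then $\bar\lambda-\lambda\in\varpi\ee$ if and only if \textbf{(T)} holds.
\end{stmt}

\begin{proof}
We have $\bar\lambda-\lambda=1-2\lambda$ and $\omega_L(2\lambda)\ge2e+1-d$. So $\omega_L(\bar\lambda-\lambda)\ge2e+1-d$ if and only if $0\ge2e+1-d$.
\end{proof}

\section{A criterion for the existence of Levi factors}

In this section $H$ is a connected linear algebraic group over $\kb$, with unipotent radical $R$ and quotient map $\pi:H\to\Hb=H/R$.

\subsection{Extension from a Borel subgroup}
The existence part of the next result is proved in \cite[\S5.4]{Mc10} under a linearizability hypothesis on $R$. The uniqueness part is closely related to Stewart's theorem that restriction to a Borel subgroup is bijective on non-abelian $H^1$ \cite{Stw}. We give a short geometric proof.

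\begin{stmt}\label{borel}
Let $B$ be a Borel subgroup of $\Hb$. A homomorphism $s:B\to H$ with $\pi s=\mathrm{id}_B$ extends uniquely to a homomorphism $f:\Hb\to H$ with $\pi f=\mathrm{id}$.
\end{stmt}

\begin{proof}
Let $Z=\Hb/B$. Left translation makes $H/s(B)\to Z$ an $R$-torsor, whose pullback to $\Hb$ is $H$. This torsor is trivial, because $R$ is an iterated extension of copies of $\Ga$ and $H^1(Z,\OO_Z)=0$. A section pulls back to a morphism $f:\Hb\to H$ with $\pi f=\mathrm{id}$ and $f(gb)=f(g)s(b)$ for $b\in B$. After a left translation by an element of $R$ we have $f(1)=1$.

Suppose that a morphism $f':\Hb\to H$ also satisfies $f'(gb)=f'(g)s(b)$. Then $g\mapsto f'(g)f(g)^{-1}$ factors through the complete connected variety $Z$, so it is constant. This gives uniqueness. Taking $f'(g)=f(hg)$ gives $f(hg)=f(h)f(g)$.
\end{proof}

\subsection{Levi factors containing a fixed maximal torus}\label{all-levis}
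Fix a maximal torus $S_0$ of $H$, identify it with its image in $\Hb$, and fix a base $\Pi$ of the roots of $\Hb$. Let $\XX$ be the set of Levi factors of $H$ containing $S_0$. For a root $a$ with root subgroup $\Ub_a\subset\Hb$, let $\XX_a$ be the set of closed subgroups of $H$ which are normalized by $S_0$ and map isomorphically onto $\Ub_a$.

Let $\Hb_a$ be generated by $S_0$ and $\Ub_{\pm a}$, and apply \ref{borel} to $\pi^{-1}(\Hb_a)$. We find that each $Y\in\XX_a$ lies in a unique closed subgroup $M(Y)\supset S_0$ mapping isomorphically onto $\Hb_a$. Write $Y^-\in\XX_{-a}$ for the root subgroup of $M(Y)$ opposite to $Y$.

\begin{stmt}\label{embedding}
Let $M\supset S_0$ be a connected reductive subgroup of $H$. If $d\pi$ is non-zero on the root spaces of $M$ for the roots in some base, then $\pi$ maps $M$ isomorphically onto its image.
\end{stmt}

\begin{proof}
The group of points $M\cap R$ is normal and unipotent in $M$. So it is finite, hence central, hence contained in $S_0$, hence trivial. The kernel of $d\pi$ on $\Lie(M)$ is stable under $N_M(S_0)$. It meets neither $\Lie(S_0)$ nor any simple root space, so it is zero.
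\end{proof}

We use the following theorem of Steinberg \cite[Theorem 5.4]{Stb}; see also the more general \cite[Theorem C.2.29]{CGP}.

\begin{stmt}\label{steinberg}
Let $\Pi\subset X^*(S_0)$ be non-empty and linearly independent. For each $a\in\Pi$, let $M_a\subset H$ be a connected reductive subgroup with maximal torus $S_0$, roots $\pm a$, and root subgroups $Y_a$ and $Y_a^-$. Suppose that $Y_a$ commutes with $Y_b^-$ whenever $a\ne b$. Then the $M_a$ generate a connected reductive group with maximal torus $S_0$, and $\Pi$ is a base of its root system.
\end{stmt}

\begin{prop}
Taking simple root subgroups is a bijection from $\XX$ to the set of families $(Y_a)\in\prod_{a\in\Pi}\XX_a$ such that $Y_a$ commutes with $Y_b^-$ for all $a\neq b$ in $\Pi$.
\end{prop}

\begin{proof}
We may assume that $\Pi$ is non-empty. The simple root subgroups $Y_a$ of a Levi factor $M$ satisfy the commutation rule, and $M$ is generated by the $M(Y_a)$. So the map is well defined and injective. Conversely, given such a family, the $M(Y_a)$ generate a reductive group $M$ with base $\Pi$, by \ref{steinberg}. This group maps onto $\Hb$, and does so isomorphically by \ref{embedding}.
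\end{proof}

\begin{stmt}\label{conjugacy}
Let $C$ be the centralizer of $S_0$ in $R$.
\begin{enumerate}[(a)]
\item The orbits of $N_H(S_0)$ on $\XX$ are the orbits of $C$. They correspond bijectively to the conjugacy classes of Levi factors of $H$.
\item For $M\in\XX$, the normalizer of $M$ in $R$ is the stabilizer of $M$ in $C$.
\end{enumerate}
\end{stmt}

\begin{proof}
An element of $R$ which normalizes $S_0$ centralizes it, and the same is true with $M\in\XX$ in place of $S_0$. This gives (b). Since $H=R\rtimes M$, it also gives $N_H(S_0)=C\,N_M(S_0)$. Now (a) follows from the conjugacy of maximal tori in $H$ and in $M$.
\end{proof}

\section{Parahoric group schemes}

We return to the notation of \S\ref{intro-parahoric}, and view $x$ as a $\Gamma$-fixed point of the building over $\Ku$. By \cite[5.1.10--5.1.12]{BT}, there is a $K$-torus $S\subset G$ which becomes a maximal split torus over $\Ku$ and whose apartment contains $x$. Its centralizer $T$ is a maximal torus. Until \S\ref{proof-A} we work over $\Ku$ and $\Au$. When a single component $\Phi_i$ is in play, we drop the index from $F_i$, $L_i$ and $r_i$.

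\subsection{Root groups and the special fiber}\label{recollections}
This subsection recalls facts from \cite[\S\S4.1--4.4 and 4.6]{BT}.

The absolute roots restricting to $a\in\Phi$ form one Galois orbit. We view this orbit as a finite \'etale $\Ku$-scheme $\Spec L_a$, and write $\OO_a$ and $\mm_a$ for $\OO_{L_a}$ and $\mm_{L_a}$. The root space of $a$ is a line over $L_a$, on which $T$ acts by a homomorphism $\chi_a:T\to R_{L_a/\Ku}\Gm$. For $a\in\Phi_i$, we have $L_a\simeq L$ if $\Phi_i$ is reduced and $a$ is short, or if $\Phi_i$ is non-reduced and $a$ is non-divisible. Otherwise $L_a\simeq F$. Non-reduced components occur only in type ${}^2A_{2n}$, where $r=2$.

Let $U_a$ be the root group of $a$, and put $H=\PP_{/\kb}$.

\begin{stmt}\label{BT-facts}
\begin{enumerate}[(a)]
\item The group scheme $\PP_{/\Au}$ contains, as closed subgroups, the connected N\'eron model $\TT$ of $T$ and smooth models $\UU_a$ of the $U_a$. With $a$ running over the non-divisible roots, multiplication identifies $\prod_{a<0}\UU_a\times\TT\times\prod_{a>0}\UU_a$ with an open subscheme, the big cell.
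\item The special fiber $V_a$ of $\UU_a$ is an affine space with coordinates of weight $a$, together with coordinates of weight $2a$ if $a$ is multipliable.
\item The torus $S$ reduces to a maximal torus $S_0$ of $H$, with centralizer $\TT_{/\kb}=S_0\times C$. Both $S_0$ and $C$ are defined over $k$.
\item The root system of $\Hb$ is $\Phi_x$. For $a\in\Phi_x$, the map $\pi$ carries $V_a$ onto $\Ub_a$. Its kernel on points is the image of the next smaller subgroup in the filtration of $U_a(\Ku)$.
\item The group $N=N_G(S)(\Ku)\cap\PP(\Au)$ acts on $X^*(S)$ through the full Weyl group of $\Phi_x$, with kernel $\TT(\Au)$.
\end{enumerate}
\end{stmt}

We also use the \emph{extension principle} \cite[\S1.7]{BT}: a morphism between the generic fibers of two smooth affine $\Au$-schemes extends over $\Au$ if it preserves $\Au$-points.

Suppose that $a$ is not multipliable. Then $U_a(\Ku)$ is a line over $L_a$, and $\UU_a$ is the vector group attached to an $\OO_a$-lattice $\Lambda_a$ in it. Thus $V_a=\Lambda_a/\varpi\Lambda_a$. If $a\in\Phi_x$, the kernel in \ref{BT-facts}(d) is $\mm_a\Lambda_a/\varpi\Lambda_a$.

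Suppose that $a$ is multipliable. Then
\[ U_a(\Ku)=\{(u,v)\in L^2\mid v+\bar v=u\bar u\},\qquad (u,v)(u',v')=(u+u',\,v+v'+\bar uu'). \]
An element $h\in T(\Ku)$ acts by $(u,v)\mapsto(zu,z\bar zv)$ with $z=\chi_a(h)$, and the filtration is given by lower bounds on $\omega_L(v)$. With $\lambda$ as in \S\ref{traces}, use the coordinates $u$ and $w=v-\lambda u\bar u\in L^0$. The group law becomes
\begin{equation}\label{heisenberg}
(u,w)(u',w')=(u+u',\ w+w'+\bar\lambda\,\bar uu'-\lambda\,u\bar u').
\end{equation}
The valuations of $\lambda u\bar u$ and $w$ have opposite parity, so $\omega_L(v)$ is the smaller of the two. The root $a$ lies in $\Phi_x$ exactly when the bound defining $\UU_a(\Au)$ is attained by some $\omega_L(\lambda u\bar u)$. In that case, after a substitution $(u,v)\mapsto(zu,z\bar zv)$, the scheme $\UU_a$ is the affine space over $\Au$ attached to $\OO_L\times\ee$, with the law \eqref{heisenberg}. The kernel in \ref{BT-facts}(d) is then given by $u\in\mm_L/\varpi\OO_L$.

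\subsection{Simple roots}\label{simple-roots}
Fix an alcove whose closure contains $x$. The gradients of its simple affine roots belonging to $\Phi_i$ form a set $\Delta_i\cup\{a_0\}$, where $\Delta_i$ is a base of $\Phi_i$. Here $-a_0$ is the highest short root if $\Phi_i$ is reduced and $r>1$, and is the highest root otherwise; see \cite[\S4.2]{Ti} and \cite[\S4.2]{BT}. The gradients of the simple affine roots vanishing at $x$ form a base $\Pi$ of $\Phi_x$, and $\Pi\cap\Phi_i$ is a proper subset of $\Delta_i\cup\{a_0\}$.

When $\Phi_i$ is reduced and $r>1$, we single out a short root $b_0\in\Delta_i$ as in the following table, in Bourbaki's notation. The difference $b_0-a_0$ is a long root.
\[
\begin{array}{c|c|c|c}
G_i&\Phi_i&-a_0&b_0\\ \hline
{}^2A_{2n-1}&C_n&\e_1+\e_2&\e_1-\e_2\\
{}^2D_{n+1}&B_n&\e_1&\e_n\\
{}^2E_6&F_4&\e_1&\e_4\\
{}^3D_4,\ {}^6D_4&G_2&2\alpha_1+\alpha_2&\alpha_1
\end{array}
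\]
If both $a_0$ and $b_0$ lie in $\Pi$, we call $\{a_0,b_0\}$ a \emph{linked pair}.

\begin{stmt}\label{linked}
\begin{enumerate}[(a)]
\item Let $a\ne b$ lie in $\Delta_i\cup\{a_0\}$, and let $m,n\ge1$ be integers. Then $ma-nb$ is not a root unless $\{a,b\}=\{a_0,b_0\}$ and $m=n=1$.
\item The system $\Phi_x\cap\Phi_i$ is closed if and only if $\Pi\cap\Phi_i$ contains no linked pair and no multipliable root.
\end{enumerate}
\end{stmt}

\begin{proof}
(a) This is clear if $a,b\in\Delta_i$, or if $-a_0$ is the highest root. The remaining cases follow by inspecting the four root systems in the table.

(b) The difference of a linked pair lies in $\Phi$ but not in $\Phi_x$, since $\Pi$ is a base of $\Phi_x$. Twice a multipliable root of $\Pi$ lies in $\Phi$ but not in $\Phi_x$, since $\Phi_x$ is reduced. So in either case closedness fails.

Suppose that neither occurs. Then $\Pi\cap\Phi_i$ lies in the reduced closed subsystem $\Psi$ of non-multipliable roots of $\Phi_i$, and by (a) no difference of two of its elements is a root. In the complex semisimple Lie algebra with root system $\Psi$, suitably normalized root vectors for $\pm(\Pi\cap\Phi_i)$ therefore satisfy Serre's relations. They generate a subalgebra whose roots are exactly $\Phi_x\cap\Phi_i$, so this set is closed.
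\end{proof}

\subsection{Lifting one root subgroup}\label{one-root}

\begin{stmt}\label{lifts}
Let $a\in\Phi_x$.
\begin{enumerate}[(a)]
\item If $a$ is not multipliable, $\XX_a$ consists of the lines $\kb c\subset V_a$, where $c$ generates the $\OO_a$-module $\Lambda_a/\varpi\Lambda_a$.
\item If $a$ is multipliable, $\XX_a$ consists of the images of the maps
\[ t\mapsto(u,w)=(ct,\ c\bar c\,\nu t^2), \]
where $c\in(\OO_L/\varpi)^\times$ and where $\nu\in\ee/\varpi\ee$ satisfies $2\nu=\bar\lambda-\lambda$. The image determines $\nu$, and determines $c$ up to $\kb^\times$.
\end{enumerate}
In particular, $\XX_a$ is empty if and only if $a$ is multipliable, $p=2$, and \textbf{(T)} fails for $L/F$.
\end{stmt}

\begin{proof}
A member of $\XX_a$ is the image of an $S_0$-equivariant homomorphism $y:\Ga\to H$, where $S_0$ acts on $\Ga$ with weight $a$. The preimage of the big cell is open, $S_0$-stable and contains $0$, so it is all of $\Ga$. The $\TT$-component of $y$ is $S_0$-invariant, hence constant. A coordinate of weight $b$ pulls back to a multiple of $t^n$ if $b=na$ with $n\geq1$, and to zero otherwise. So $y$ takes values in $V_a$, with its coordinates of weight $a$ linear in $t$ and those of weight $2a$ quadratic in $t$.

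For the same reason, $\pi:V_a\to\Ub_a\simeq\Ga$ is a linear form in the coordinates of weight $a$. Its kernel was described in \S\ref{recollections}. Hence $\pi y$ is an isomorphism exactly when the coefficient $c$ of $t$ is a generator. This proves (a).

In case (b), $c\bar c$ is a unit, so the coefficient of $t^2$ can be written uniquely as $c\bar c\nu$. By \eqref{heisenberg}, $y$ is a homomorphism if and only if
\[ \nu(t+t')^2=\nu t^2+\nu t'^2+(\bar\lambda-\lambda)tt'\qquad\text{for all }t,t'\in\kb, \]
that is, if and only if $2\nu=\bar\lambda-\lambda$. For odd $p$ there is exactly one such $\nu$. For $p=2$, by \ref{lambda}, every $\nu$ is a solution if \textbf{(T)} holds, and none is otherwise.
\end{proof}

Put $D_a=D_{L_a}$. Put $E_a=\ee/\varpi\ee$ if $a$ is multipliable and $p=2$, and put $E_a=0$ otherwise. Let $z\in D_a$ act on $\XX_a$ by $c\mapsto zc$, and let $\eta\in E_a$ act by $\nu\mapsto\nu+\eta$. If $\XX_a$ is non-empty, then $D_a\times E_a$ acts simply transitively on it.

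For Galois descent we need to know that \emph{this action does not depend on the coordinates}. If $a$ is not multipliable, it comes from scalar multiplication by $\OO_a^\times$ on $U_a$. If $a$ is multipliable, $z\in\OO_a^\times$ acts as conjugation by any element $h$ of the adjoint torus with $\chi_a(h)=z$. Finally, write $\eta\in\ee\subset L_a$ as $y-\bar y$ with $y\in L_a$. Then $\eta$ acts through the map $(u,w)\mapsto(u,w+\eta u\bar u)$. This is the map $g\mapsto g\,[g,g']$, where $g'$ is any element whose class in the $L_a$-line $U_a/U_{2a}$ is $y$ times the class of $g$.

\subsection{Linked pairs}\label{pairs}
Let $\Phi_i$ be reduced with $r>1$. Write $\{a,b\}=\{a_0,b_0\}$ and $\gamma=a-b$, and regard these as roots of the $F$-group $G_i$.

Since $\gamma$ is long, a single absolute root $\tilde\gamma$ lies over it, and the coroot of $\tilde\gamma$ is $\gamma^\vee$. Since $\langle a,\gamma^\vee\rangle=1$, the map $\tilde a\mapsto\tilde a-\tilde\gamma$ is a bijection from the absolute roots over $a$ to those over $b$. For no other pair $(\tilde a,\tilde b)$ is $\tilde a-\tilde b$ a root. We obtain canonical identifications
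\begin{equation}\label{identify}
L_a=L_b=L\supset F=L_\gamma,\qquad\text{under which}\quad\chi_a=\chi_b\chi_\gamma.
\end{equation}

Choose a Chevalley--Steinberg system for $G_i$ \cite[\S4.1]{BT}. It gives parametrizations $\xi_\alpha:L_\alpha\to U_\alpha(\Ku)$, where $\xi_\alpha(u)$ is the product of the Galois conjugates of an absolute root element. The absolute root system is simply laced, and its structure constants $\pm1$ are Galois invariant. So the preceding paragraph and \ref{linked}(a) give
\begin{equation}\label{commutator}
[\xi_a(u),\xi_{-b}(u')]=\xi_\gamma(\pm\Tr(uu')),\qquad
[\xi_{-a}(u),\xi_{b}(u')]=\xi_{-\gamma}(\pm\Tr(uu')).
\end{equation}
By flatness, these formulas hold over $\Au$, hence in $H$.

The Chevalley--Steinberg system also fixes an origin in the apartment of $G_i$. Identifying $U_\alpha(\Ku)$ with $L_\alpha$, we have
\[ \Lambda_\alpha=\{u\in L_\alpha\mid\omega(u)\ge-\alpha(x)\}, \]
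and $\alpha\in\Phi_x$ if and only if $\alpha(x)\in\omega(L_\alpha^\times)$.

\begin{stmt}\label{opposite}
Let $\alpha\in\Phi_x\cap\Phi_i$, and let $Y\in\XX_\alpha$ be the line spanned by the image of a generator $c$ of $\Lambda_\alpha$. Then $Y^-$ is the line spanned by the image of $c^{-1}\in\Lambda_{-\alpha}$.
\end{stmt}

\begin{proof}
With a suitable sign, $t\mapsto\xi_\alpha(ct)$ and $t\mapsto\xi_{-\alpha}(\pm c^{-1}t)$ are the restrictions of a $\Ku$-homomorphism $\SL_2\to G$ to the two standard root subgroups. The group $\SL_2(\Au)$ is generated by elementary matrices, so it maps into $\PP(\Au)$, and the homomorphism extends over $\Au$. The image of the special fiber is normalized by $S_0$. Together with $S_0$ it generates a reductive group whose root subgroups are the two lines in question. This group is $M(Y)$, by \ref{embedding}.
\end{proof}

\begin{stmt}\label{pair-condition}
Let $\{a,b\}$ be a linked pair. Consider the pairs $(Y_a,Y_b)\in\XX_a\times\XX_b$ with $[Y_a,Y_b^-]=[Y_a^-,Y_b]=1$.
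\begin{enumerate}[(a)]
\item If $r=p$, all pairs have this property when \textbf{(T)} holds, and none has it otherwise.
\item If $r\ne p$, these pairs form a single orbit under $\{(z_a,z_b)\in D_L\times D_L\mid z_a/z_b\in D_F\}$.
\end{enumerate}
\end{stmt}

\begin{proof}
Let $Y_a$ and $Y_b$ be given by generators $c_a$ of $\Lambda_a$ and $c_b$ of $\Lambda_b$. As $\gamma\notin\Phi_x$, the valuation $\omega(c_a/c_b)=-\gamma(x)$ is not in $\omega(F^\times)$. Since $r\le3$, after interchanging $a$ and $b$ if necessary, we can fix $f\in F^\times$ such that
\[ \theta=c_a/(fc_b) \]
is a uniformizer of $L$. Every uniformizer arises as $c_a$ and $c_b$ vary. Moreover, $\Lambda_\gamma=f\mm_F$ and $\Lambda_{-\gamma}=f^{-1}\OO_F$.

By \eqref{commutator} and \ref{opposite}, the two commutation conditions are
\[ \Tr(c_a/c_b)\in\varpi\Lambda_\gamma\qquad\text{and}\qquad\Tr(c_b/c_a)\in\varpi\Lambda_{-\gamma}. \]
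Together they say that $\theta\in\Theta$. Now apply \ref{Theta}.
\end{proof}

\subsection{Levi factors of the geometric special fiber}\label{group-D}
Define
\[ D\subset\prod_{a\in\Pi}(D_a\times E_a) \]
by imposing the condition $z_a/z_b\in D_{F_i}$ for each linked pair $\{a,b\}\subset\Phi_i$ with $r_i\ne p$. Distinct linked pairs are disjoint. So $D$ is a connected commutative unipotent group, and it projects onto each $D_a$.

The homomorphisms $\chi_a$ extend to connected N\'eron models, and so induce homomorphisms $C\to D_a$. By \eqref{identify}, these combine to a homomorphism $\rho:C\to D$ whose $E_a$-components are trivial.

\begin{prop}
The set $\XX$ is non-empty if and only if condition (iii) of Theorem \ref{thmA} holds. In that case $D$ acts simply transitively on $\XX$, and $C$ acts on $\XX$ through $\rho$.
\end{prop}

\begin{proof}
Apply Proposition \ref{all-levis}. If $a\ne b$ in $\Pi$ do not form a linked pair, then $U_a$ and $U_{-b}$ commute by \ref{linked}(a), and hence so do $V_a$ and $V_{-b}$. Thus only linked pairs impose a commutation condition.

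By \ref{lifts} and \ref{pair-condition}, $\XX$ is empty exactly when there is an $i$ such that $r_i=p$, condition \textbf{(T)} fails for $L_i/F_i$, and $\Pi\cap\Phi_i$ contains a multipliable root or a linked pair. By \ref{linked}(b), this is the negation of (iii).

If $\XX$ is non-empty, the same two results show that it is a single free orbit of $D$ in $\prod_a\XX_a$. Finally, $\TT(\Au)$ maps onto $S_0\times C$, and $h\in\TT(\Au)$ acts on $\XX_a$ as $\chi_a(h)$ does.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
All maximal tori of $H$ are conjugate, so we may use the torus $S_0$ above. The Proposition gives the first assertion of (i), and with \ref{conjugacy}(a) it gives (ii). The group $D$ is trivial if and only if $L_a=\Ku$ for all $a\in\Pi$. Every root of $\Phi_x$ is $N$-conjugate to a root in $\Pi$, so this gives the second assertion of (i).
\end{proof}

\subsection{Levi factors over $k$}\label{proof-A}
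The reductive quotient of $\PP_{/k}$ need not be quasi-split, so $\Gamma$ need not preserve $\Pi$. For this reason we descend in two steps.

\begin{proof}[Proof of Theorem \ref{thmA}]
Proposition \ref{group-D} and \ref{conjugacy}(a) show that (ii) and (iii) are equivalent, and (i) clearly implies (ii). So assume that $\XX$ is non-empty. It is a discrete $\Gamma$-set because $S_0$ is defined over $k$. As $k$ is perfect, it suffices to find a fixed point.

We first find a $\Gamma$-stable $C$-orbit. The group $N\rtimes\Gamma$ acts by semilinear automorphisms on $G_{/\Ku}$, preserving $S$, $T$ and $\PP_{/\Au}$. Let $\Sigma$ be the stabilizer of $\Pi$. The Weyl group of $\Phi_x$ permutes its bases simply transitively, so \ref{BT-facts}(e) gives an exact sequence
\[ 1\to\TT(\Au)\to\Sigma\to\Gamma\to1. \]
The group $\Sigma$ permutes the fields $L_a$ for $a\in\Pi$. The actions of \S\ref{one-root} and the identifications \eqref{identify} are canonical. So $\Sigma$ acts on $D$, compatibly with its action on $\XX$. Since $\TT(\Au)$ acts trivially on every $L_a$, this makes $D$ a discrete $\Gamma$-module.

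This module has a filtration as in \ref{fixed-point}. Indeed, the direct factor $\prod_aE_a$ is a $\kb$-vector space with semilinear action. Filter the other factor by the valuations $\omega(z_a-1)$, and put
\[ \gr_jL=\{y\in L\mid\omega(y)\ge j\}/\{y\in L\mid\omega(y)>j\}. \]
For $0<j<1$, the $j$-th quotient is the subspace of $\bigoplus_a\gr_jL_a$ defined by the conditions $y_a-y_b\in\gr_jF_i$, one for each linked pair with $r_i\ne p$. The action of $\Gamma$ on it is semilinear.

By \ref{conjugacy}(a), $N$ acts trivially on the orbit set $\XX/C$. So $\Sigma$ acts on $\XX/C$ through the natural action of $\Gamma$. Since $D$ acts transitively on $\XX/C$, statement \ref{fixed-point} yields a $\Gamma$-stable $C$-orbit $Z\subset\XX$.

Now $C$ is a connected commutative unipotent $k$-group acting transitively on $Z$. A second application of \ref{fixed-point} gives a $\Gamma$-fixed point of $Z$.
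\end{proof}

\subsection{Conjugacy over $k$}

\begin{stmt}\label{section}
Under either hypothesis of Theorem \ref{thmC}, $\rho:C\to D$ has a section which is a homomorphism of algebraic $\kb$-groups.
\end{stmt}

\begin{proof}
If $G$ splits over $\Ku$, then $C=D=1$. So assume the second hypothesis. Then all the $E_a$ vanish.

Let $\Delta=\bigcup_i\Delta_i$. The adjoint torus is $T^\ad=\prod_{\alpha\in\Delta}R_{L_\alpha/\Ku}\Gm$, so the analogue of $C$ for it is $C^\ad=\prod_{\alpha\in\Delta}D_\alpha$. The map $\rho$ factors as $C\to C^\ad\xrightarrow{\rho'}D$. Let $n$ be the index of the absolute root lattice in the weight lattice. The $n$-th power map of $T^\ad$ factors through the simply connected torus, hence through $T$. It induces an automorphism of $C^\ad$, because $p\nmid n$. Therefore $C\to C^\ad$ has a section.

It remains to split $\rho'$, which we do one component $\Phi_i$ at a time. If $a_0\notin\Pi$, then $\rho'$ is a projection onto some of the factors. So assume that $a_0\in\Pi$. For $z=(z_a)\in D$, define $s_0(z)\in C^\ad$ as follows. Its coordinate at $a\in\Pi\cap\Delta_i$ is $z_a$. If $b_0$ is defined and is not in $\Pi$, its coordinate at $b_0$ is $z_{a_0}$. All its other coordinates are $1$.

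The element $z/\rho'(s_0(z))$ is trivial except for its $a_0$-coordinate $y(z)$. We claim that $y(z)\in D_F$. If $b_0$ is not defined, then $L_{a_0}=F$ and this is clear. Otherwise it follows from \eqref{identify}, because the $b_0$-coordinate of $s_0(z)$ lies in $z_{a_0}D_F$.

Choose $\alpha\in\Delta_i$ outside $\Pi$, and let $m\ge1$ be its coefficient in $-a_0$. Let $\iota$ be the inclusion $D_F\subset D_\alpha\subset C^\ad$. Then $\rho'(\iota(y))$ is trivial except for its $a_0$-coordinate, which is $y^{-m}$.

The integer $m$ is prime to $p$. For $r=1$, this holds because $p$ is good. For $r>1$, the hypothesis forces $p$ to be odd, and $m\le2$ except in type ${}^2E_6$, where $m\le3$ and $p\ge5$. Hence $z\mapsto s_0(z)\,\iota(y(z)^{-1/m})$ is the required section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Theorem \ref{thmA} gives existence. Let $M$ and $M'$ be Levi factors of $\PP_{/k}$. By \ref{section}, $\rho$ is surjective, and its kernel is a direct factor of $C$, hence is connected.

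By Theorem \ref{thmB}(ii), $M$ and $M'$ are conjugate under $H=RM$. So the set $Z$ of all $g\in R(\kb)$ with $gMg^{-1}=M'$ is non-empty. The normalizer of $M$ in $R$ acts transitively on $Z$. This normalizer is defined over $k$, and by \ref{conjugacy}(b) it is conjugate over $\kb$ to $\ker\rho$. It is therefore connected, commutative and unipotent. By \ref{fixed-point}, $Z$ meets $R(k)$.
\end{proof}

\section{Examples}

\subsection{A parahoric special fiber with no Levi factor}\label{ex-su3}
Let $K=\Q_2$, and let $G$ be the quasi-split group $\SU_3$ split by $\Q_2(\sqrt{-1})$. Let $x$ be a vertex with $\Phi_x=\{\pm a\}$ and $a$ multipliable. Here $d=2$, and we may take $\lambda=(1+\sqrt{-1})/2$. Then $\ee=\sqrt{-1}\,\Au$ is generated by $\bar\lambda-\lambda=-\sqrt{-1}$. In the special fiber $V_a$, formula \eqref{heisenberg} gives
\[ (u,w)^2=(0,\,-\sqrt{-1}\,u\bar u), \]
which is non-trivial whenever $u$ is a unit. So every element of $V_a$ with non-trivial image in $\Ub_a$ has order $4$.

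By the first paragraph of the proof of \ref{lifts}, a Levi factor containing $S_0$ would have its $a$-root subgroup inside $V_a$. That subgroup would have exponent $2$ and would map onto $\Ub_a$. Hence $\PP_{/\kb}$ has no Levi factor.

\subsection{Absolutely almost simple groups}\label{ex-list}
If $G$ is absolutely almost simple, then $F=\Ku$, and for $r=p$ condition \textbf{(T)} reads $d\ge2p-1$. A wild extension of degree $p$ has $d\ge p$. So $\PP_{/k}$ has no Levi factor exactly when $\Phi_x$ is not closed and
\[ r=p=2,\ d=2,\qquad\text{or}\qquad r=p=3,\ d\in\{3,4\}. \]
By \ref{linked}(b), the vertices over $\Ku$ at which $\Phi_x$ is not closed are the following.
\[
\begin{array}{c|l}
G_{/\Ku}&\Phi_x\\ \hline
{}^2A_{2n}&B_j\times C_{n-j}\quad(1\le j\le n)\\
{}^2A_{2n-1}&D_j\times C_{n-j}\quad(2\le j\le n)\\
{}^2D_{n+1}&B_j\times B_{n-j}\quad(1\le j\le n-1)\\
{}^2E_6&A_1\times B_3,\quad A_3\times A_1,\quad C_4\\
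{}^3D_4,\ {}^6D_4&A_2
\end{array}
\]
Over $\Q_2$, the extensions $\Q_2(\sqrt{-1})$ and $\Q_2(\sqrt3)$ give counterexamples in each of the first four rows, while $\Q_2(\sqrt2)$ gives none. Over $\Q_3$, the cubic subfield of $\Q_3(\zeta_9)$ has $d=4$ and gives a counterexample of triality type. In equal characteristic, the extensions $y^p-y=1/t$ of $k((t))$ have $d=2(p-1)$, so they give counterexamples for $p=2$ and $p=3$.

\subsection{Non-conjugate Levi factors}
Since $D/\rho(C)$ is connected, there are either infinitely many geometric conjugacy classes of Levi factors or at most one. Let $k=\kb$.

If $G=R_{F/K}\SL_p$ with $F\ne K$ and $x$ is special, then $\rho$ is the endomorphism of $D_F^{\,p-1}$ given by the Cartan matrix of type $A_{p-1}$. Its cokernel is $D_F$ modulo $p$-th powers, which is non-trivial. So the hypothesis that $p$ be very good cannot be dropped from Theorem \ref{thmC}.

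If $G$ is a ramified $\SU_{2n}$ with $p$ odd and $\Phi_x=\Phi$, then $\rho$ is the endomorphism of $\Ga^{n-1}$ given by the Cartan matrix of type $A_{n-1}$. It is surjective if and only if $p\nmid n$, which recovers the example in \cite[\S7.2]{Mc10}.

Finally, suppose that $p=2$, that $\Pi$ contains a multipliable root $a$, and that a Levi factor exists. Then $D/\rho(C)$ maps onto $E_a\neq0$. So there are infinitely many conjugacy classes, even when $G$ is adjoint.

\end{document}
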